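\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nat}{\mathit{Nat}}
\newcommand{\MLO}{\mathit{MLO}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}

\begin{document}
\title{The Finite State Church Synthesis Problem with Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Synthesis Problem, Decidability, Monadic Logic, Sturmian Words}

\begin{abstract}
Let $P$ be a set of natural numbers. Rabinovich proved that Church's
synthesis problem for monadic specifications $\psi(X,Y,P)$ is computable
exactly when the monadic theory of $\tuple{\nat,<,P}$ is decidable. He
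asked whether this remains true when the implementation must be a finite
automaton, which either may or may not read $P$.

We answer both versions negatively. For automata that do not read $P$,
synthesis is undecidable for the Fibonacci word, and in fact for every
coding of an irrational rotation by an arc. For automata that read $P$, it
is undecidable for a Toeplitz word with a decidable theory. We also give
algorithms. The reading version is computable for all recursive Sturmian
words and all uniformly recurrent morphic words. Both versions are
computable for all uniformly recurrent automatic words and all recursive
disjunctive words.
\end{abstract}
\maketitle

\section{Introduction}

Two classical theorems tie the monadic second-order logic of order ($\MLO$)
to finite automata. B\"uchi \cite{Bu} showed that $\MLO$ is decidable over
$\tuple{\nat,<}$. B\"uchi and Landweber \cite{BL69} showed that an $\MLO$
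specification which can be implemented at all can be implemented by a finite
automaton, and that this automaton can be found.

The first theorem survives the addition of many unary predicates. Examples
are the factorials and the powers \cite{ER66}, the effectively almost
periodic predicates \cite{Sem}, and the morphic predicates \cite{CT02}. This
paper is about what happens to the second.

We identify a subset of $\nat$ with its characteristic $\omega$-word. An
operator on $\omega$-words is \emph{causal} if its output at time $t$ depends
only on the inputs at times $0,\dots,t$. It is \emph{finite state} if it is
computed by a finite automaton that reads one letter and writes one letter
at each moment.

Rabinovich \cite{Rab07} posed five synthesis problems for specifications with
a fixed parameter $P\subseteq\nat$. The first three ask for arbitrary or
recursive causal operators. He proved that each of them is computable iff the
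monadic theory of $\tuple{\nat,<,P}$ is decidable. The operators obtained
there may need unbounded memory. The other two problems ask for a finite
device, as Church did. We keep their numbers.
\[\framebox{\begin{minipage}{0.93\hsize}
\centerline{\bf Finite State Synthesis Problems for $P\subseteq\nat$}\vskip4pt
\noindent\emph{Input:} an $\MLO$ formula $\psi(X,Y,P)$.\\
\emph{Problem 4:} Decide whether some finite state operator $F$ satisfies
$\forall X\,\psi(X,F(X,P),P)$, and find one if it exists.\\
\emph{Problem 5:} Decide whether some finite state operator $F$ satisfies
$\forall X\,\psi(X,F(X),P)$, and find one if it exists.
\end{minipage}}\]
We call such an $F$ a \emph{solution} for $\psi$.

If either problem is computable, then the theory of $P$ is decidable
\cite{Rab07}. The converse was left open there. Problem 4 was later shown
to be computable for a large class of sparse predicates that includes the
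factorials \cite{Rab12}. To our knowledge the general question has remained
open.

We show that the converse fails for both problems. For Problem 5 it fails on
the most familiar non-periodic predicates. A \emph{rotation predicate} is a
set
\[P=\{n\in\nat:\rho+n\alpha\in I\},\]
where $\alpha$ is irrational and $I$ is an arc of the circle
$\mathbb R/\mathbb Z$ of length strictly between $0$ and $1$. It is
\emph{Sturmian} if $0<\alpha<1$ and $I$ is half-open of length $\alpha$. The
Fibonacci word and the set $\{\lfloor n\sqrt2\rfloor:n\in\nat\}$ are
Sturmian, and both have decidable monadic theories. The set $\{n:\sin n>0\}$
is another rotation predicate.

\begin{theorem}\label{th:rot}
Problem 5 is not computable for any rotation predicate $P$. It is already
undecidable whether a formula $\psi(Y,P)$ is satisfied by some ultimately
periodic $Y$.
\end{theorem}

The reason is that a finite automaton which does not read $P$ loses track of
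the phase of the rotation. Whatever it outputs periodically is tested against
$P$ at all phases. The phases put a second linear order on the outputs,
unrelated to their order in time, and the two orders together can encode
Post's correspondence problem.

An automaton that reads $P$ is not exposed to this argument, so Problem 4
needs a different example. A predicate is \emph{uniformly recurrent} if each
of its finite factors occurs in every sufficiently long factor.

\begin{theorem}\label{th:toep}
There is a uniformly recurrent predicate whose monadic theory is decidable,
and for which neither Problem 4 nor Problem 5 is computable.
\end{theorem}

We complement these results with algorithms. A predicate is
\emph{disjunctive} if every finite binary word is a factor of it. Morphic
and automatic predicates are recalled in Section~\ref{sec:back}.

\begin{theorem}\label{th:pos}\leavevmode
\begin{enumerate}
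\item Problem 4 is computable for every recursive Sturmian predicate.
\item Problem 4 is computable for every uniformly recurrent morphic predicate.
\item Problems 4 and 5 are computable for every uniformly recurrent automatic
predicate.
\item Problems 4 and 5 are computable for every recursive disjunctive predicate.
\end{enumerate}
\end{theorem}

Thus both problems are computable for the Thue--Morse word and for the
Champernowne word, while exactly one of them is computable for the Fibonacci
word.

Section~\ref{sec:game} restates the two problems as games and formulates an
approximation theorem, from which Section~\ref{sec:toep} derives
Theorem~\ref{th:toep}. Section~\ref{sec:back} collects background.
Theorem~\ref{th:rot} is proved in Section~\ref{sec:rot}.
Section~\ref{sec:fin} studies finite games. Section~\ref{sec:proof} proves
the approximation theorem and Theorem~\ref{th:pos}. Related work and open
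questions are in Section~\ref{sec:conc}.

\section{Game Version of the Problems and the Approximation Theorem}
\label{sec:game}

A set of $\omega$-words is \emph{regular} if it is definable in $\MLO$
without parameters. We write $P[i,j)$ for the factor $P(i)\cdots P(j-1)$.

Replace the parameter of $\psi$ by a variable $Z$, and let
$K\subseteq\bits^\omega$. We think of $K$ as what the controller assumes
about $P$, and we consider two games of length $\omega$.
\begin{description}
\item[$\mG^4(\psi,K)$] At each step Player I chooses bits $X(t)$ and $Z(t)$,
and then Player II chooses $Y(t)$. Player II wins if $Z\notin K$ or
$\psi(X,Y,Z)$ holds.
\item[$\mG^5(\psi,K)$] At each step Player I chooses $X(t)$, and then
Player II chooses $Y(t)$. Player II wins if $\psi(X,Y,Z)$ holds for every
$Z\in K$.
\end{description}
Shrinking $K$ can only help Player II. If $K$ is regular, the winning
conditions are regular. By the B\"uchi--Landweber theorem \cite{BL69}, the
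winner can then be computed and has a finite state winning strategy.

\begin{lemma}\label{lem:K}
Let $P\subseteq\nat$ and $i\in\{4,5\}$.
\begin{enumerate}
\item A formula $\psi$ has a solution in Problem $i$ iff Player II wins
$\mG^i(\psi,K)$ for some regular $K$ containing $P$.
\item If the theory of $P$ is decidable, then a solution can be found
whenever one exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Finite state operators are $\MLO$-definable. Hence, for each such operator
$F$, the set $K_F$ of values of the parameter for which $F$ is a solution is
regular, effectively in $F$. If $P\in K_F$, then $F$ wins $\mG^i(\psi,K_F)$.
Conversely, if $P\in K$, a finite state winning strategy in $\mG^i(\psi,K)$
is a solution. For (2), enumerate the operators $F$ and test whether
$P\in K_F$.
\end{proof}

By (2), our algorithms need only decide whether a solution exists. For this
we need to understand the regular sets that contain $P$. Let $N_\ell$ be the
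set of $\omega$-words which begin with $P[0,\ell)$ and all of whose factors
of length $\ell$ are factors of $P$. It is regular and contains $P$.

\begin{theorem}[Approximation]\label{th:approx}
If $P$ is uniformly recurrent, then every regular set containing $P$ contains
$N_\ell$ for some $\ell$.
\end{theorem}

The idea behind this statement goes back to Semenov \cite{Sem}, as does
part (2) of the next corollary. We give a proof in Section~\ref{sec:proof}.

\begin{corol}\label{cor:approx}
Let $P$ be uniformly recurrent.
\begin{enumerate}
\item A formula $\psi$ has a solution in Problem $i$ iff Player II wins
$\mG^i(\psi,N_\ell)$ for some $\ell$.
\item If $P$ and its set of factors are recursive, then the theory of $P$ is
decidable.
\end{enumerate}
\end{corol}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:K}. For (2), given a regular set $K$,
search for $\ell$ such that $N_\ell$ is contained in $K$ or in its complement.
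\end{proof}

\section{Proof of Theorem \ref{th:toep}}\label{sec:toep}

Let $A$ be a recursively enumerable set of primes which is not recursive. Let
$q_1,q_2,\dots$ be a recursive enumeration of $A$ without repetitions. Put
$Q_0=1$ and $Q_k=q_1\cdots q_k$, and define
\[n\in P\quad\text{iff}\quad
\text{the largest $k$ such that $Q_k$ divides $n+1$ is odd.}\]
This predicate is recursive.

If $Q_k\nmid n+1$, then $P(n)$ depends only on $n$ modulo $Q_k$. Writing $B_k$
for $P[0,Q_k-1)$, we therefore have
\[P=B_k\,c_0\,B_k\,c_1\,B_k\,c_2\cdots\]
for some bits $c_j$. In particular $P$ is uniformly recurrent; it is a
Toeplitz word. Both bits occur among the $c_j$, since
$P(Q_k-1)\neq P(Q_{k+1}-1)$. So the factors of $P$ of length at most $Q_k$
are exactly those of $B_k0B_k$ and $B_k1B_k$. By
Corollary~\ref{cor:approx}(2), the theory of $P$ is decidable.

For a prime $p$, let $\psi_p$ be the $\MLO$ formula
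\[\forall t\,\bigl(p\nmid t+2\ \rightarrow\ (Y(t)\leftrightarrow P(t+1))\bigr).\]
We claim that, in either problem, $\psi_p$ has a solution iff $p\in A$.

Suppose $p=q_k$. If $p\nmid t+2$, then $Q_k\nmid t+2$, and so $P(t+1)$ is
determined by $t$ modulo $Q_k$. A counter modulo $Q_k$ is therefore a
solution in Problem 5, and hence also in Problem 4.

Conversely, suppose that $\psi_p$ has a solution in Problem 4. Then Player II
wins $\mG^4(\psi_p,N_\ell)$ for some $\ell$. Choose $k\ge1$ with $Q_k>\ell$.
The words $(B_k0)^\omega$ and $(B_k1)^\omega$ both belong to $N_\ell$. They
agree up to position $Q_k-2$ and differ at the next position. Player II
cannot predict that position correctly in both cases, so $\psi_p$ must leave
$Y(Q_k-2)$ unconstrained. Thus $p\mid Q_k$, and $p\in A$. \qed

\section{Background on Logic, Monoids and Words}\label{sec:back}

\subsection{Regular sets and finite monoids}
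For the following facts see \cite{PP04}. A nonempty regular set contains an
ultimately periodic word. Every regular set $K\subseteq\Sigma^\omega$ is
accepted by a deterministic Muller automaton. It is also \emph{recognized} by
a morphism $\varphi$ from $\Sigma^*$ onto a finite monoid $M$. This means
that $u_0u_1\cdots\in K$ iff $v_0v_1\cdots\in K$, whenever the $u_j$ and
$v_j$ are nonempty words with $\varphi(u_j)=\varphi(v_j)$. All these objects
can be computed from a formula defining $K$.

We write $s\gR t$, $s\gL t$ and $s\gJ t$ for $sM=tM$, $Ms=Mt$ and $MsM=MtM$,
respectively. Finite monoids are \emph{stable}: $s\gJ st$ implies $s\gR st$,
and $t\gJ st$ implies $t\gL st$.

We also need part of the main theorem of \cite{Rab07}. It is stated there for
one-bit moves, but the alphabet plays no role in its proof.

\begin{theorem}[\cite{Rab07}]\label{th:rab}
Consider a game in which the players alternately choose letters, and whose
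winning condition is an $\MLO$ formula with parameters $\overline V$. The set
of values of $\overline V$ for which Player II has a winning strategy is
regular, effectively in the formula.
\end{theorem}

\subsection{Sturmian words}\label{sub:sturm}
For the following facts see \cite[Chapter 2]{Lot}. A Sturmian word is
uniformly recurrent and has exactly $\ell+1$ factors of length $\ell$. Its
suffixes are Sturmian. Its factors of length two are $01$, $10$ and $aa$, for
one bit $a$. Define morphisms
\[\mu_0:\ 0\mapsto0,\ 1\mapsto10,\qquad\qquad\mu_1:\ 0\mapsto01,\ 1\mapsto1.\]
If a Sturmian word contains $aa$ and begins with $1-a$, then it is the image
under $\mu_a$ of a Sturmian word.

\subsection{Morphic words}\label{sub:morph}
A word is \emph{morphic} if it is a letter-to-letter image of an infinite
word obtained by iterating a morphism $\theta$ on a letter. It is
\emph{automatic} if $\theta$ can be chosen so that all images of letters have
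the same length $k\ge2$. It is \emph{primitive morphic} if $\theta$ can be
chosen so that, for some $n$, every $\theta^n(a)$ contains every letter.
Morphic predicates have decidable monadic theories \cite{CT02}.

Let $w$ be uniformly recurrent and let $u$ be a nonempty prefix of $w$.
Cutting $w$ before each occurrence of $u$ produces finitely many different
pieces, the \emph{return words} to $u$. Number them in order of first
appearance. This gives a morphism $\Theta_{w,u}$ from numbers to return
words, and a uniformly recurrent \emph{derived word} $D_u(w)$ with
$w=\Theta_{w,u}(D_u(w))$. We use three results of Durand.
\begin{enumerate}
\item[(D1)] Uniformly recurrent morphic words are primitive morphic
\cite{Dur13}.
\item[(D2)] A primitive morphic word has only finitely many derived words
\cite{Dur98}.
\item[(D3)] Let $v$ be a nonempty prefix of $w'=D_u(w)$, and put
$u'=\Theta_{w,u}(v)\,u$. Then $u'$ is a prefix of $w$, $D_{u'}(w)=D_v(w')$,
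and $\Theta_{w,u'}=\Theta_{w,u}\circ\Theta_{w',v}$ \cite{Dur98}.
\end{enumerate}

\section{Finite State Synthesis over Rotations}\label{sec:rot}

We prove Theorem~\ref{th:rot} by way of a problem about finite words that
carry a second linear order.

\subsection{The chain problem}
Let $u\in\Gamma^r$ and $S\subseteq\{1,\dots,r\}$. We write $u\otimes S$ for
the word over $\Gamma\times\bits$ obtained from $u$ by marking the positions
in $S$.

\begin{definition}
Let $L\subseteq(\Gamma\times\bits)^*$. An \emph{$L$-chain} on $u\in\Gamma^r$
is a sequence $S_0\subset S_1\subset\dots\subset S_r$ of subsets of
$\{1,\dots,r\}$ such that $|S_j|=j$ and $u\otimes S_j\in L$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:chain}
It is undecidable, given a regular language $L$ of finite words, whether some
word has an $L$-chain.
\end{lemma}
\begin{proof}
Let $g,h:A^*\to C^*$ be morphisms, where $A$ and $C$ are disjoint. Post's
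correspondence problem \cite{Post} asks whether $g(w)=h(w)$ for some nonempty
$w$. Put $\Gamma=A\cup C\cup\{\#\}$, and consider the words
\[u=a_1g(a_1)\cdots a_ng(a_n)\ \#\ a'_1h(a'_1)\cdots a'_{m}h(a'_{m}),\]
where $n,m\ge1$ and $a_j,a'_j\in A$. Such a word contains two pairs $(v,v')$
of scattered subwords. One pair consists of the $A$-letters before $\#$ and
the $A$-letters after it. The other consists of the $C$-letters before and
after $\#$. The instance has a solution iff there is such a $u$ with $v=v'$
in both pairs.

Let $L$ consist of the words $u\otimes S$, with $u$ as above, in which both
pairs satisfy the following conditions.
\begin{enumerate}
\item[(a)] $|v|\equiv|v'|\pmod 3$.
\item[(b)] $S$ marks a prefix of $v$ and a prefix of $v'$. Their lengths $p$
and $p'$ satisfy $p-p'\not\equiv2\pmod3$.
\item[(c)] If $p\equiv p'\pmod3$, then these prefixes are both empty or end
in the same letter.
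\end{enumerate}
A finite automaton can check all this.

Suppose that $v=v'$ in both pairs. Mark the letters of the first pair from
left to right, alternating between $v$ and $v'$ and starting with $v$. Do the
same for the second pair, and finally mark $\#$. This gives an $L$-chain.

Conversely, take an $L$-chain and fix one of the pairs. Along the chain,
$p-p'$ starts at $0$ and changes by at most one at each step. By (b) it
avoids $-1$ and $2$, so it stays in $\{0,1\}$. At the end it equals
$|v|-|v'|$, and hence $|v|=|v'|$ by (a). The sum $p+p'$ takes every value
from $0$ to $2|v|$. When it equals $2k$ we have $p=p'=k$, and for $k\geq1$
condition (c) says that the $k$-th letters of $v$ and $v'$ agree. Thus
$v=v'$.
\end{proof}

\subsection{The specification}
Let $P=\{n:\rho+n\alpha\in I\}$ be a rotation predicate. We may replace $P$
by any predicate that is definable from it. In particular, we may complement
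$P$ and change it in finitely many places. The sequence $\rho+n\alpha$ meets
each endpoint of $I$ at most once. After adjusting $\rho$, we may therefore
assume that
\[I=[0,\beta),\qquad 0<\beta\le\tfrac12.\]

Let $L\subseteq(\Gamma\times\bits)^*$ be regular. Put
$\Delta=\Gamma\cup\{\triangleright,\triangleleft,\square\}$, and fix a map
from $\bits^c$ onto $\Delta$ for some $c$. A set $Y$ then encodes a word
$y_0y_1\cdots$ over $\Delta$, where $y_j$ is the image of $Y[cj,cj+c)$. We
call $j$ a \emph{slot}, and we call the bit $P(cj)$ its \emph{reading}. The
first requirement on $Y$ is:
\begin{enumerate}
\item[(R1)] Erasing all letters $\square$ from $y_0y_1\cdots$ leaves a word in
$(\triangleright\Gamma^*\triangleleft)^\omega$.
\end{enumerate}
The slots that do not carry $\square$ thus fall into \emph{packets}. A packet
consists of slots $j_0<j_1<\dots<j_{r+1}$ that carry a word
$\triangleright u\,\triangleleft$ with $u\in\Gamma^r$. We denote its readings
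by $b_0,\dots,b_{r+1}$. The remaining requirements are:
\begin{enumerate}
\item[(R2)] In every packet with $b_0=b_{r+1}$, all readings are equal.
\item[(R3)] In every packet with $b_0\ne b_{r+1}$, we have
$u\otimes\{i:1\le i\le r,\ b_i=b_0\}\in L$.
\item[(R4)] In infinitely many packets all readings are $1$.
\end{enumerate}
These are regular conditions on the pair $(Y,P)$. So their conjunction is an
$\MLO$ formula $\psi_L(Y,P)$, computable from $L$.

\subsection{Readings and phases}
Fix slots $j_0<\dots<j_{r+1}$ and put $a_i=-cj_i\alpha\in\mathbb R/\mathbb Z$.
These points are distinct, because $\alpha$ is irrational. For a \emph{phase}
$z\in\mathbb R/\mathbb Z$, define the vector $b(z)$ by
\[b_i(z)=1\quad\text{iff}\quad z\in[a_i,a_i+\beta).\]
If all the slots are shifted by $k$, their readings form the vector
$b(\rho+ck\alpha)$.

For every $m\ge1$, each tail of the sequence $(\rho+ckm\alpha)_{k}$ is dense
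in the circle. Moreover, for every $z$ the function $b$ is constant on some
arc $[z,z+\varepsilon)$. We obtain:
\begin{quote}
$(*)$\quad The reading vectors of the shifts by $0,m,2m,\dots$ are exactly
the vectors $b(z)$ for $z\in\mathbb R/\mathbb Z$, and each of them occurs
infinitely often.
\end{quote}

\begin{lemma}\label{lem:red}
Some ultimately periodic $Y$ satisfies $\psi_L(Y,P)$ iff some word has an
$L$-chain.
\end{lemma}
\begin{proof}
Let $S_0\subset\dots\subset S_r$ be an $L$-chain on $u$. Order the indices
$0,\dots,r+1$ as follows. First comes $0$, then come $1,\dots,r$ in the order
in which they enter the chain, and last comes $r+1$. Each tail of the
sequence $(-cj\alpha)_j$ is dense. So we can choose slots
$j_0<\dots<j_{r+1}$, one after another, such that the points $a_i$ lie in
$(0,\beta)$ and are arranged there in this order. Write
$\triangleright u\,\triangleleft$ in these slots and $\square$ in the other
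slots below $m=j_{r+1}+1$, and repeat with period $m$. This word has a
periodic encoding $Y$, which satisfies (R1).

Since $2\beta\le1$, we have
\begin{align*}
b_i(z)=1&\iff a_i\le z &&\text{for }0\le z<\beta,\\
b_i(z)=0&\iff a_i\le z-\beta&&\text{for }\beta\le z<1.
\end{align*}
In both cases, the indices with one of the two readings form an initial
segment of our order. If this segment is empty or contains all indices, then
all readings are equal. Otherwise it has the form $\{0\}\cup S_j$. Then
$b_0\ne b_{r+1}$, and the set in (R3) is $S_j$. So (R2) and (R3) hold.
Finally, all readings are $1$ for $a_{r+1}\le z<\beta$, so (R4) follows from
$(*)$.

Conversely, let $Y$ be ultimately periodic and satisfy $\psi_L$. Then
$y_0y_1\cdots$ has a period $m$ from some slot on. By (R4), there is a packet
beyond that slot in which all readings are $1$. Let $u\in\Gamma^r$ be its
word, and define $a_i$ and $b(z)$ from its slots. Its shifts by multiples of
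$m$ are packets with the same word. By $(*)$, every vector $b(z)$ therefore
satisfies (R2) and (R3) with this word $u$.

Let $z_0$ be a real number such that all entries of $b(z_0)$ are $1$. Each
$a_i$ then has a representative in $(z_0-\beta,z_0]$. For these
representatives, and for $z\in[z_0-\beta,z_0]$,
\[b_i(z)=1\iff a_i\le z.\]
Indeed, if $a_i\le z$, then $0\le z-a_i<\beta$. If $z<a_i$, then $z-a_i$ is
congruent to a point of $[1-\beta,1)$, and this arc is disjoint from $I$.

Let $z$ increase from $z_0-\beta$ to $z_0$. The readings start at $0$ and
switch to $1$. They switch one at a time, since the $a_i$ are distinct. By
(R2), the first index to switch is $0$ or $r+1$, and the last is the other
one. Between these two switches we have $b_0\ne b_{r+1}$, and the indices in
$\{1,\dots,r\}$ with reading $1$ run through sets $T_0\subset\dots\subset T_r$
with $|T_j|=j$.

If $0$ switches first, then $T_0,\dots,T_r$ is an $L$-chain on $u$ by (R3).
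If $r+1$ switches first, then (R3) applies to the complements of the $T_j$.
In reverse order, these form an $L$-chain on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rot}]
The second assertion follows from Lemmas~\ref{lem:chain} and~\ref{lem:red}.
A finite state operator maps $X=\emptyset$ to an ultimately periodic word,
and every ultimately periodic word is the value of a constant finite state
operator. So a formula $\psi(Y,P)$ has a solution in Problem 5 iff an
ultimately periodic $Y$ satisfies it.
\end{proof}

\section{Finite Games and the Synthesis Problem}\label{sec:fin}

Corollary~\ref{cor:approx} reduces synthesis to an infinite sequence of
decidable games. To stop the search, we describe these games by data from a
finite set.

\subsection{Powers}
Consider a finite game between Players I and II in which every complete play
has an \emph{outcome} in a finite set $O$. The \emph{power} of the game is
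the family of those $U\subseteq O$ for which Player II can force the outcome
to lie in $U$.

\begin{lemma}\label{lem:comp}
Let a game consist of a finite or infinite sequence of rounds, each of which
is a finite game. Suppose that the sequence of outcomes determines which game
is played next, when the play stops, and who wins. Then the existence of a
winning strategy for Player II depends on the finite games only through their
powers.
\end{lemma}
\begin{proof}
Form an abstract game in which, in each round, Player II chooses a set from
the power and Player I chooses an outcome from this set. A winning strategy
for Player II in the abstract game clearly gives one in the original game.

Conversely, let $\sigma$ be winning in the original game. In the abstract
game, Player II maintains a history consistent with $\sigma$. In each round
he chooses the set of outcomes that $\sigma$ allows after this history. He
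then extends the history by a round that follows $\sigma$ and has the outcome
chosen by Player I.
\end{proof}

Fix $\psi(X,Y,Z)$, and a morphism $\varphi:(\bits^3)^*\to M$ onto a finite
monoid that recognizes it. For $s\in M$, let $\psi_s$ say that $\psi$ holds
after a word with image $s$ is prefixed to $(X,Y,Z)$. Put
\[W^i(K)=\{s\in M:\text{Player II wins }\mG^i(\psi_s,K)\}.\]
This set grows when $K$ shrinks, and it is computable when $K$ is regular.

\subsection{Games on words}
For $u\in\bits^*$, let $G(u)$ be the game of $|u|$ steps in which Player I
chooses the $X$-bits, Player II chooses the $Y$-bits, and the $Z$-bits spell
$u$. Its outcome is the image of the play under $\varphi$. Let $\pi(u)$ be
its power.

By Lemma~\ref{lem:comp}, $\pi(uv)$ is determined by $\pi(u)$ and $\pi(v)$. So
$\pi$ is a morphism onto a finite monoid, and this monoid is computable from
$\psi$. In particular, for each $W\subseteq M$, the words $u$ with
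$W\in\pi(u)$ form a regular language. Splitting a play after $|u|$ steps
gives, for $i\in\{4,5\}$,
\begin{equation}\label{eq:prefix}
\text{Player II wins }\mG^i(\psi,uK)\quad\text{iff}\quad W^i(K)\in\pi(u).
\end{equation}

\subsection{Games on prefix codes}
A \emph{prefix code} is a finite nonempty family $R=(r_b)_{b\in B}$ of
nonempty words such that $r_b$ is not a prefix of $r_{b'}$ for $b\ne b'$. We
regard $R$ both as a set of words and as the morphism $b\mapsto r_b$. A
composition of prefix codes is a prefix code.

Let $R$ be a prefix code over $\bits$. In the game $G(R)$ the players move as
in $\mG^4$. Player I must keep the word of $Z$-bits a prefix of some word of
$R$, and the game stops when this word equals some $r_b$. The outcome is the
pair consisting of $b$ and the image of the play under $\varphi$. Let
$\Pi(R)$ be the power of $G(R)$, and write $W(R)$ for $W^4(R^\omega)$.

\begin{lemma}\label{lem:code}\leavevmode
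\begin{enumerate}
\item $W(R)$ is determined by $\Pi(R)$.
\item If $\lambda$ is a prefix code over $B$, then $\Pi(R\circ\lambda)$ is
determined by $\Pi(R)$ and $\lambda$.
\item If $R=(r_0,r_1)$ and $r_b$ begins with $b$, then $\Pi(R)$ is determined
by $\pi(r_0)$ and $\pi(r_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $R^\omega$ is closed, and its words have unique factorizations.
So $\mG^4(\psi_s,R^\omega)$ is the infinite repetition of $G(R)$, except that
Player I may resign by making an illegal move. The outcomes determine the
winner, so Lemma~\ref{lem:comp} applies.

(2) Repeat $G(R)$ until the sequence of indices is a word of $\lambda$, or is
no longer a prefix of one. In the first case the play is a play of
$G(R\circ\lambda)$, whose outcome is determined by the outcomes of the
rounds. In the second case, give the play a new outcome $\bot$. Player II can
force $U$ in $G(R\circ\lambda)$ iff he can force $U\cup\{\bot\}$ in this
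game. Apply Lemma~\ref{lem:comp}.

(3) Player I reveals $b$ before Player II moves, and then $G(r_b)$ is played.
\end{proof}

\section{Proofs of Theorems \ref{th:approx} and \ref{th:pos}}\label{sec:proof}

\subsection{The approximation theorem}

\begin{lemma}\label{lem:J}
Let $P$ be uniformly recurrent, and let $\eta$ be a morphism from $\bits^*$
onto a finite monoid $S$. There are $c\geq1$ and a $\mathcal J$-class $J$
with the following property. If $|v|\ge c$ and all factors of $v$ of length
at most $c+1$ are factors of $P$, then $\eta(v)\in J$ and
$\eta(v)\gR\eta(v[0,c))$.
\end{lemma}
\begin{proof}
The ideals $S\,\eta(P[0,n))\,S$ decrease, so they are constant from some
$n_0$ on. Let $J$ be the class of $\eta(P[0,n_0))$. Choose $c\geq1$ such that
every factor of $P$ of length $c$ contains $P[0,n_0)$. A factor of length at
least $c$ contains this prefix and is contained in a longer prefix. Hence its
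image lies in $J$. This settles the case $|v|=c$.

We continue by induction on $|v|$. Write $v=v'za$, where $|z|=c$ and $a$ is a
letter. Both $\eta(z)$ and $\eta(za)$ lie in $J$, so $\eta(za)\gR\eta(z)$ by
stability. Multiplying on the left gives $\eta(v)\gR\eta(v'z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
Let $K$ be regular with $P\in K$, and let $\eta$ recognize $K$. Take $c$ and
$J$ from Lemma~\ref{lem:J}, and let $U\in N_{c+1}$. By Ramsey's theorem,
$U=u_0u_1\cdots$ with all $|u_j|\ge c$, where $\eta(u_0)=s$, $\eta(u_j)=e$
for $j\geq1$, and $se=s$. Factorize $P$ in the same way, obtaining $s'$ and
$e'$.

By the lemma, $s,e,s',e'\in J$ and $s\gR s'$. By stability, $e\gL s$ and
$e'\gL s'$. So there are $a,a',b,b'$ with
\[e=as,\qquad e'=a's',\qquad s'=sb,\qquad s=s'b'.\]
Put $x=as'$ and $y=a's$. Then $sx=sasb=seb=s'$, and symmetrically $s'y=s$.
It follows that $xy=as=e$ and $yx=a's'=e'$.

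Choose nonempty words $\bar x$ and $\bar y$ with images $x$ and $y$. The word
$u_0(\bar x\bar y)^\omega=(u_0\bar x)(\bar y\bar x)^\omega$ has one
factorization with images $s,e,e,\dots$ and another with images
$s',e',e',\dots$. The second shows that it belongs to $K$, and the first then
shows that $U\in K$.
\end{proof}

\subsection{Towers}

\begin{definition}
A \emph{tower} for $P$ is a sequence $R_0,R_1,\dots$ of prefix codes over
$\bits$ with the following properties.
\begin{enumerate}
\item[(T1)] $R_{n+1}\subseteq R_n^+$.\item[(T2)] Each $R_n^\omega$ contains a suffix of $P$.
\item[(T3)] For each $\ell$ and all sufficiently large $n$, every factor of
length $\ell$ of a word in $R_n^\omega$ is a factor of $P$.
\end{enumerate}
\end{definition}

By (T1), the sets $W(R_n)\subseteq M$ increase, so they are eventually
constant. It suffices to know when this happens.

\begin{lemma}\label{lem:tower}
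Let $P$ be uniformly recurrent with a decidable theory, and let $(R_n)$ be a
tower for $P$. Suppose that from $\psi$ one can compute a member $R_m$ such
that $W(R_n)=W(R_m)$ for all $n\ge m$. Then Problem 4 is computable for $P$.
\end{lemma}
\begin{proof}
We show that $\psi$ has a solution iff, for some $t$,
\begin{equation}\label{eq:test}
P[t,\infty)\in R_m^\omega\qquad\text{and}\qquad W(R_m)\in\pi(P[0,t)).
\end{equation}
The existence of such a $t$ is expressed by an $\MLO$ sentence about $P$, so
it can be decided.

If \eqref{eq:test} holds, then the regular set $K=P[0,t)R_m^\omega$ contains
$P$, and Player II wins $\mG^4(\psi,K)$ by \eqref{eq:prefix}. So there is a
solution by Lemma~\ref{lem:K}.

Conversely, let Player II win $\mG^4(\psi,N_\ell)$. Choose $n\ge m$ as in
(T3), and $t_0$ with $P[t_0,\infty)\in R_n^\omega$. Let $t\ge t_0+\ell$ be a
cut point in the factorization of this suffix. Consider a factor of length
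$\ell$ of a word in $P[0,t)R_n^\omega$. It either lies within $P[0,t)$, or
starts after $t_0$ and so lies within a word of $R_n^\omega$. Hence
$P[0,t)R_n^\omega\subseteq N_\ell$.

By \eqref{eq:prefix}, $W(R_n)\in\pi(P[0,t))$. Since $W(R_n)=W(R_m)$ and
$R_n^\omega\subseteq R_m^\omega$, we get \eqref{eq:test}.
\end{proof}

\subsection{Sturmian predicates}
\begin{proof}[Proof of Theorem \ref{th:pos}(1)]
The factors of $P$ of length $\ell$ can be computed by reading $P$ until
$\ell+1$ of them have appeared. So the theory of $P$ is decidable by
Corollary~\ref{cor:approx}(2).

Put $P_0=P$. Given $P_n$, let $a_n$ be the bit such that $a_na_n$ occurs in
$P_n$. Delete the initial run of $a_n$'s, if there is one, and write the
remainder as $\mu_{a_n}(P_{n+1})$. All the $P_n$ are Sturmian, and the
sequence $(a_n)$ is computable. Both bits occur in it infinitely often, since
otherwise some $P_n$ would contain arbitrarily long runs of one letter.

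Let $R_n=\mu_{a_0}\circ\dots\circ\mu_{a_{n-1}}$. This is a pair $(r_0,r_1)$
in which $r_b$ begins with $b$, and $R_{n+1}$ is either $(r_0,r_1r_0)$ or
$(r_0r_1,r_1)$. Properties (T1) and (T2) are clear. For (T3), note that the
lengths of both words tend to infinity. Every word of $R_{n+1}^\omega$ is the
image under $R_n$ of a word whose factors of length two are among $01$, $10$
and $a_na_n$. All three occur in $P_n$, and (T3) follows.

Consider the finite graph whose vertices are the pairs $(\pi(r_0),\pi(r_1))$,
where $r_b$ is any word beginning with $b$. Its edges are
\[(s,t)\to(s,ts)\qquad\text{and}\qquad(s,t)\to(st,t).\]
By Lemma~\ref{lem:code}, $W$ is a function of the vertex. It can only grow
along edges, so it is constant on each strongly connected component. The
tower traces a computable path in this graph. If the path enters a component
that no edge leaves, then we can detect this and apply Lemma~\ref{lem:tower}.
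It remains to show that the path does enter such a component.

Apply Lemma~\ref{lem:J} to $\pi$. By (T3), for large $n$ we have
$\pi(R_n^+)\subseteq J$. Let $(s,t)$ be any vertex reachable from the vertex
of $R_{n+1}$. Then $s$ and $t$ lie in the semigroup $\pi(R_n^+)$. One of them
is a left multiple of the other, so $s\gL t$ by stability.

Choose $k\geq1$ with $s^k$ idempotent. Then $t\gL s\gL s^k$, and so
$ts^k=t$. Hence $k$ edges of the first kind lead from $(s,t)$ back to itself.
The same argument applies to edges of the second kind. So every edge
reachable from the vertex of $R_{n+1}$ lies on a cycle, as required.
\end{proof}

\subsection{Morphic predicates}
\begin{proof}[Proof of Theorem \ref{th:pos}(2)]
By (D1), $P$ is generated by a primitive morphism. Reverse the images of
letters under this morphism. A power of the result generates an infinite
word. Its letter-to-letter image is a primitive morphic word $w_0$ whose
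factors are the reversals of the factors of $P$.

Let $w_{n+1}$ be the derived word of $w_n$ with respect to its first letter,
and let $\Theta_n$ be the corresponding morphism. By (D3) there are prefixes
$u_1,u_2,\dots$ of $w_0$, of strictly increasing length, with
\[w_n=D_{u_n}(w_0),\qquad
\Theta_0\circ\dots\circ\Theta_{n-1}=\Theta_{w_0,u_n}.\]
By (D2), the sequence $(w_n)$ is ultimately periodic, and hence so is
$(\Theta_n)$.

Let $\lambda_n$ be obtained by reversing the words of $\Theta_n$. These
reversed words all end in the same letter, which occurs nowhere else in them.
So $\lambda_n$ is a prefix code. Let $v_n$ be the reversal of $u_n$. The
words of $\lambda_0\circ\dots\circ\lambda_{n-1}$ are exactly those $r$ such
that $v_nr$ is a factor of $P$ in which $v_n$ occurs just twice, as a prefix
and as a suffix.

These codes form a tower. Property (T1) is clear. For (T2), cut $P$ after
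each occurrence of $v_n$. For (T3), take words $r_1,r_2,\dots$ of the code.
Each $v_nr_1\cdots r_j$ ends in $v_n$. So every factor of $r_1r_2\cdots$ of
length at most $|v_n|$ lies within some $v_nr_j$.

By ultimate periodicity, a subsequence of this tower has the form
$R_n=R_0\circ\lambda^n$, for fixed prefix codes $R_0$ and $\lambda$. These
finite data do not depend on $\psi$. Given $\psi$, compute
$\Pi(R_0),\Pi(R_1),\dots$ until a value $\Pi(R_m)$ is repeated. By
Lemma~\ref{lem:code}, the sets $W(R_n)$ are periodic from $m$ on. They also
increase, so they are constant from $m$ on. The theory of $P$ is decidable
\cite{CT02}, and Lemma~\ref{lem:tower} applies.
\end{proof}

\subsection{Automatic predicates}
\begin{proof}[Proof of Theorem \ref{th:pos}(3)]
By part (2), only Problem 5 remains. Write $P=\tau(w)$ with
$w=\theta(w)\in B^\omega$, where $\tau$ is letter-to-letter and all the words
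$\theta(b)$ have length $k\ge2$. Let $E$ be the set of words in $B^\omega$
that begin with $w(0)$ and whose factors of length two are factors of $w$.

The set $K_n=\tau\theta^n(E)$ is regular and contains $P$. It is contained in
$N_\ell$ when $k^n\ge\ell$. So $\psi$ has a solution iff Player II wins
$\mG^5(\psi,K_n)$ for some $n$.

Cut this game into rounds of $k^n$ steps. If the players produce words $x$
and $y$ in a round, let its outcome be the function
\[o:B\to M,\qquad o(b)=\varphi\bigl(x,\,y,\,\tau\theta^n(b)\bigr).\]
Let $\Pi_n$ be the power of a round. Player II wins a play with outcomes
$o_0,o_1,\dots$ iff, for every $b_0b_1\cdots\in E$, the sequence
$o_0(b_0),o_1(b_1),\dots$ is the image of a factorized word that satisfies
$\psi$. This condition does not involve $n$. By Lemma~\ref{lem:comp}, the
winner depends only on $\Pi_n$.

A round at level $n+1$ consists of $k$ rounds at level $n$. If these have
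outcomes $o_1,\dots,o_k$, then its outcome maps $b$ to
$o_1(b_1)\cdots o_k(b_k)$, where $\theta(b)=b_1\cdots b_k$. So $\Pi_{n+1}$ is
a fixed function of $\Pi_n$. It therefore suffices to solve the games
$\mG^5(\psi,K_n)$ up to the first repetition among the $\Pi_n$.
\end{proof}

\subsection{Disjunctive predicates}
\begin{proof}[Proof of Theorem \ref{th:pos}(4)]
A \emph{schedule} $V$ is an $\omega$-word together with a partition of $\nat$
into finite intervals. It is coded by two sets. Let $A(V)$ be the set of
words that agree with the word of $V$ on infinitely many of these intervals.
We use two observations.

\emph{(a) If $V$ is ultimately periodic, then every disjunctive word belongs
to $A(V)$.} Some interval of $V$ recurs with a fixed content $v$ and a fixed
period $m$. Pad $v$ to a word $v'$ whose length is divisible by $m$. The word
$(v'0)^m$ contains $v$ at positions of all residues modulo $m$, and it occurs
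infinitely often in every disjunctive word.

\emph{(b) Every regular set $K$ containing $P$ contains $P[0,t)A(V)$ for some
$t$ and $V$.} Take a deterministic Muller automaton for $K$. Some word leads
from every state into a strongly connected component that no transition
leaves. So the run on $P$ enters such a component $C$ at some time $t$. There
is also a nonempty word $v$ that visits all of $C$ from every state of $C$.
On every word of $P[0,t)(\bits^*v)^\omega$, including $P$, the set of states
visited infinitely often is $C$. Let $V$ be $v^\omega$ cut into copies of $v$.

Since $P$ is recursive, $C$ can be computed. So this argument also shows that
the theory of $P$ is decidable.

Fix $i\in\{4,5\}$, and let $W=\bigcup_VW^i(A(V))$, where $V$ ranges over all
schedules. By Theorem~\ref{th:rab}, for each $s\in M$ the schedules with
$s\in W^i(A(V))$ form an effectively regular set. Hence $W$ is computable,
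and each $s\in W$ has an ultimately periodic witness $V_s$. We claim that
$\psi$ has a solution iff $W\in\pi(P[0,t))$ for some $t$. This condition is
expressed by an $\MLO$ sentence about $P$.

If there is a solution, then Lemma~\ref{lem:K}, (b) and \eqref{eq:prefix}
give $t$ and $V$ with $W^i(A(V))\in\pi(P[0,t))$. Powers are closed under
supersets, so $W\in\pi(P[0,t))$.

Conversely, let $W\in\pi(P[0,t))$, and put $K=\bigcap_{s\in W}A(V_s)$. This
set is regular, it contains $P[t,\infty)$ by (a), and $W\subseteq W^i(K)$. By
\eqref{eq:prefix}, Player II wins $\mG^i(\psi,P[0,t)K)$, and
Lemma~\ref{lem:K} gives a solution.
\end{proof}

\section{Conclusion and Related Work}\label{sec:conc}

Decidability of the monadic theory of $P$ is not sufficient for the
computability of either finite state synthesis problem. This answers the
question of \cite{Rab07}. For Sturmian predicates the picture is now
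complete. Problems 1--4 are computable exactly when the predicate is
recursive, and Problem 5 is never computable.

The formulas $\psi_p$ of Section~\ref{sec:toep} refine a formula of
\cite{Rab07} that asks for the next letter of $P$. It was used there to show
that finite state determinacy holds only for ultimately periodic parameters.

The matching of letters by their phases in Section~\ref{sec:rot} resembles
the use of dense time in Alur and Dill's proof that universality of timed
automata is undecidable \cite{AD94}. Here time is discrete, and the
specification has no clocks. The existence of finite state strategies is also
undecidable in pushdown games \cite{LR12}. There the game is part of the
input, whereas our only non-regular ingredient is one fixed word.

The games $\mG^5(\psi,K)$ with $K$ regular are instances of synthesis with
incomplete information, in the sense of Kupferman and Vardi \cite{KV97}. By
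Lemma~\ref{lem:K}, Problem 5 asks whether some member of an infinite family
of such instances is solvable. Each member is decidable, and
Theorem~\ref{th:rot} shows that the family as a whole need not be.

Automata on uniformly recurrent words were analyzed in \cite{Sem,MSU}, and on
disjunctive words in \cite{Sta}. Berth\'e, Karimov and Vahanwala \cite{BKV}
study acceptance by automata through sequences of substitutions, in
particular for Sturmian words. Our towers apply that viewpoint to games.
Summarizing a finite game by the sets of outcomes that a player can force is
a standard device; for Church's problem see \cite{Rab09,Rab12}.

We have not characterized all predicates for which Problem 4 or Problem 5 is
computable. In particular, we leave the following questions open.
\begin{enumerate}
\item Is Problem 4 computable for every morphic predicate, without the
assumption of uniform recurrence?
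\item For which uniformly recurrent morphic predicates is Problem 5
computable? We do not know the answer for the Tribonacci word.
\item Is there a predicate for which Problem 5 is computable and Problem 4 is
not?
\end{enumerate}

\end{document}
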